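\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Noncommutative tori and almost nilsequences]{A short proof that zero entropy noncommutative toral automorphisms yield almost nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46L55, 37A30}
\keywords{noncommutative tori; nilsequence; M\"obius function; entropy}

\begin{abstract}
Huang, Lian, Shao and Ye proved that if $\alpha$ is a noncommutative toral automorphism with zero Voiculescu-Brown entropy, then every sequence $\{\rho(\alpha^n u)\}_{n\in\Z}$, with $\rho$ a state, is a nilsequence plus a zero-density sequence. In this paper we prove this directly from the spectral theorem and Weyl's theorem, starting from the same entropy bound of Kerr and Li. We also give a separate, elementary proof of their more general theorem on polynomial sequences in nilpotent groups of unitary operators. Neither proof uses a structure theorem or an ergodic theorem for nilpotent group actions.
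\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sarnak Conjecture and its $C^*$-algebra version}\

\medskip

Let $\mu$ be the M\"obius function. A bounded sequence $\{a_n\}$ is {\em linearly disjoint} from $\mu$ if
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu(n)a_n=0.$$
Sarnak \cite{Sar} conjectured that this holds for $a_n=f(T^nx)$ whenever $T$ is a zero entropy homeomorphism of a compact metric space $X$, $f\in C(X)$ and $x\in X$.

In the noncommutative version one takes $a_n=\rho(\alpha^nu)$, where $u$ is an element of an exact $C^*$-algebra, $\rho$ is a state, and $\alpha$ is an automorphism whose Voiculescu-Brown entropy $ht(\alpha)$ vanishes. See \cite{Brown} for this entropy, and \cite{HLSY,WY} for Hanfeng Li's observation that the two versions are equivalent.

\subsection{Main results}\

\medskip

Write $e(t)=\exp(2\pi it)$. Given a real skew-symmetric $d\times d$ matrix $\Theta=(\theta_{jk})$, the {\em noncommutative torus} $A_\Theta$ is the universal $C^*$-algebra on unitaries $u_1,\ldots,u_d$ with $u_ju_k=e(\theta_{jk})u_ku_j$. Each $S=(s_{jk})\in GL(d,\Z)$ with $S^{\mathsf T}\Theta S-\Theta\in M_d(\Z)$ defines a {\em noncommutative toral automorphism} by
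$$\alpha(u_j)=u_1^{s_{1j}}\cdots u_d^{s_{dj}},\qquad 1\le j\le d.$$

Our aim is a short proof of the following theorem of Huang, Lian, Shao and Ye \cite{HLSY}. The two kinds of sequences in it are defined in Section \ref{sec-nil}.

\begin{thmA}
Let $\alpha$ be a noncommutative toral automorphism of $A_\Theta$ with $ht(\alpha)=0$. For every state $\rho$ on $A_\Theta$ and every $u\in A_\Theta$, the sequence $\{\rho(\alpha^nu)\}_{n\in\Z}$ is a nilsequence plus a zero-density sequence.
\end{thmA}

The nilsequence obtained is a uniform limit of linear combinations of sequences $e(p(n))$ with $p\in\R[n]$. These are linearly disjoint from $\mu$ by the estimates of Davenport and Hua \cite{Dav,Hua}, or by the general theorem of Green and Tao \cite{GT}. So one recovers the application made in \cite{HLSY}.

\begin{cor}
The sequences in Theorem A are linearly disjoint from $\mu$.
\end{cor}

In \cite{HLSY}, Theorem A is derived from a second theorem. We do not need it for Theorem A, but we reprove it as well. A real polynomial is called {\em integral} if it maps $\Z$ into $\Z$.

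\begin{thmB}
Let $U_1,\ldots,U_d$ be unitary operators on a Hilbert space $\cH$ which generate a nilpotent group, and let $p_1,\ldots,p_d$ be integral polynomials. For all $x,y\in\cH$, the sequence
$$\big\{\langle U_1^{p_1(n)}\cdots U_d^{p_d(n)}x,y\rangle\big\}_{n\in\Z}$$
is a nilsequence plus a zero-density sequence.
\end{thmB}

\subsection{Earlier work and the method}\

\medskip

The proof in \cite{HLSY} rests on Leibman's structure theory of unitary actions of nilpotent groups \cite{L00} and on the nilpotent polynomial ergodic theorem of Bergelson and Leibman \cite{BL}. Recently Andreevski and Hern\'andez \cite{AH} obtained such a decomposition for all polynomial multicorrelation sequences of measure preserving nilpotent actions. The case of two functions is the analogue of Theorem B for Koopman operators. Their argument takes as inputs Walsh's convergence theorem and the approximate decomposition of Frantzikinakis \cite{Fra}. None of these results is used here.

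From \cite{HLSY} we keep the passage to a unipotent power of $S$, the GNS construction, and the splitting into a compact and a weakly mixing part, the first treated with eigenvectors and the second on $\cH\otimes\overline\cH$. The difficulty lies in the weakly mixing part, and there we argue differently.

For Theorem A, the point is that unitaries which commute up to scalars on $\cH$ commute on $\cH\otimes\overline\cH$, so that Weyl's theorem applies. Kerr and Li use the same cancellation of scalars to bound entropy \cite[Lemma 2.6]{KL}, and it is familiar from the study of matrix coefficients \cite{HM}.

For Theorem B, we examine a single group element having an eigenvector, chosen as low as possible in the upper central series. If it is central, the same cancellation lets us pass to a smaller group. If it is not, the matrix coefficient of the eigenvector is supported on a centralizer, whose cosets the polynomial visits only finitely often. Orthogonality of this kind also underlies Leibman's theory; we obtain the instance we need by a conjugation in the manner of Mautner's lemma \cite{Mau}.

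\subsection{Organization of the paper}\

\medskip

Sections \ref{sec-pre} and \ref{sec-nil} collect standard facts on unitary representations and on sequences. Theorem A is proved in Section \ref{sec-A}, and Theorem B in Section \ref{sec-B}.

\section{Preliminaries}\label{sec-pre}

\subsection{Two quoted theorems}\

\medskip

Entropy enters, exactly as in \cite{HLSY}, only through the following bound.

\begin{thm}[Kerr-Li {\cite[Theorem 2.7]{KL}}]\label{thm-KL}
If the noncommutative toral automorphism $\alpha$ is defined by a matrix with eigenvalues $\lambda_1,\ldots,\lambda_d$, then $ht(\alpha)\ge\frac12\sum_{|\lambda_i|>1}\log|\lambda_i|$.
\end{thm}

\begin{thm}[Weyl \cite{Weyl}]\label{thm-Weyl}
If $p\in\R[n]$ has an irrational coefficient other than the constant term, then $\frac1{2N+1}\sum_{|n|\le N}e(p(n))\to0$ as $N\to\infty$.
\end{thm}

\subsection{Unitary representations}\

\medskip

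Let a group $G$ act on a complex Hilbert space $\cH$. All actions in this paper are unitary, and we write $\gamma x$ for the image of $x\in\cH$ under $\gamma\in G$. The action is {\em weakly mixing} if it has no nonzero finite-dimensional invariant subspace. In general, let $\cH^c$ be the closure of the union of all finite-dimensional invariant subspaces. This is an invariant subspace, and the action on $\cH^{wm}=(\cH^c)^\perp$ is weakly mixing.

We identify $\cH\otimes\overline\cH$ with the space of Hilbert-Schmidt operators on $\cH$, on which $G$ acts by $T\mapsto\gamma T\gamma^{-1}$. An element that acts on $\cH$ as a scalar acts trivially on $\cH\otimes\overline\cH$, and
\begin{equation}\label{eq-square}
|\langle\gamma x,y\rangle|^2=\langle\gamma(x\otimes\bar x),y\otimes\bar y\rangle .
\end{equation}

\begin{lem}\label{lem-tensor}
If $G$ is weakly mixing on $\cH$, then it is weakly mixing on $\cH\otimes\overline\cH$.
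\end{lem}

\begin{proof}
Suppose $T_1,\ldots,T_k$ is an orthonormal basis of a nonzero invariant subspace of $\cH\otimes\overline\cH$. The nonzero positive compact operator $\sum_iT_iT_i^*$ does not depend on the choice of this basis, so it commutes with $G$. Its eigenspace for a positive eigenvalue is a nonzero finite-dimensional invariant subspace of $\cH$, a contradiction.
\end{proof}

\section{Nilsequences and almost nilsequences}\label{sec-nil}

\subsection{Definitions}\

\medskip

A {\em basic nilsequence} is a sequence $\{\phi(\tau^nz)\}_{n\in\Z}$, where $L$ is a nilpotent Lie group with a discrete cocompact subgroup $\Gamma$, $\tau\in L$, $z\in L/\Gamma$ and $\phi\in C(L/\Gamma)$. A {\em nilsequence} is a uniform limit of basic ones \cite{BHK,HLSY}. By taking products of the spaces $L/\Gamma$ one sees that nilsequences form a closed subalgebra of $l^\infty(\Z)$.

Let $\cP$ be the closed linear span in $l^\infty(\Z)$ of the sequences $\{e(p(n))\}$, $p\in\R[n]$. It is classical that $\cP$ consists of nilsequences. Indeed, let $V$ be the space of real polynomials of degree at most $\deg p$, let $\Lambda$ be the lattice of integral ones, and let $\tau$ be the unipotent map $f\mapsto f(\cdot+1)$. For $L=V\rtimes\langle\tau\rangle$ and $\Gamma=\Lambda\rtimes\langle\tau\rangle$ we have $L/\Gamma=V/\Lambda$, and $e(p(n))=\phi(\tau^np)$ with $\phi(f)=e(f(0))$.

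Let $\cZ$ be the set of {\em zero-density sequences}, that is, of $a\in l^\infty(\Z)$ with
$$\lim_{N\to\infty}\frac1{2N+1}\sum_{|n|\le N}|a_n|=0.$$
It is a closed shift invariant ideal, and $|a|^2\in\cZ$ implies $a\in\cZ$ by the Cauchy-Schwarz inequality. A nilsequence plus an element of $\cZ$ is called an {\em almost nilsequence}. We will show that the sequences in Theorems A and B lie in $\cP+\cZ$.

We say that a bounded sequence of vectors $\{x_n\}_{n\in\Z}$ in $\cH$ is {\em null} if $\{\langle x_n,y\rangle\}\in\cZ$ for all $y\in\cH$. It is enough to check this for $y$ in a set whose closed linear span contains every $x_n$.

\subsection{Basic properties}

\begin{lem}\label{lem-closed}
The space $\cP+\cZ$ is closed in $l^\infty(\Z)$. If $m\ge1$ and $\{a_{mn+r}\}_n\in\cP+\cZ$ for each $0\le r<m$, then $a\in\cP+\cZ$.
\end{lem}

\begin{proof}
Since $^*$-homomorphisms have closed range, the image of the $C^*$-algebra $\cP$ in $l^\infty(\Z)/\cZ$ is closed. Its preimage is $\cP+\cZ$.

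Next, consider the linear isometry of $l^\infty(\Z)$ which moves the $n$-th term to position $mn+r$ and puts zeros elsewhere. It maps $\cZ$ into $\cZ$. It also maps $\cP$ into $\cP$, because it sends $\{e(p(n))\}$ to $\big\{\frac1m\sum_{j=0}^{m-1}e\big(p(\frac{n-r}m)+j\frac{n-r}m\big)\big\}$. Now sum over $r$.
\end{proof}

\begin{lem}\label{lem-compact}
Let $G$ act on $\cH$, let $\gamma_1,\ldots,\gamma_k\in G$, and let $p_1,\ldots,p_k$ be integral polynomials. Then $\{\langle\gamma_1^{p_1(n)}\cdots\gamma_k^{p_k(n)}x,y\rangle\}\in\cP$ for all $x\in\cH^c$ and $y\in\cH$.
\end{lem}

\begin{proof}
As $\cP$ is closed, we may assume that $x$ lies in a finite-dimensional invariant subspace. On this subspace each $\gamma_j$ is diagonalizable, so $\gamma_j^{p_j(n)}$ is a finite sum $\sum_\omega e(\omega p_j(n))Q_{j,\omega}$ with projections $Q_{j,\omega}$ independent of $n$. Multiplying out these sums gives the result.
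\end{proof}

\section{Noncommutative toral automorphisms: Proof of Theorem A}\label{sec-A}

\subsection{Unitaries commuting up to scalars}

\begin{prop}\label{prop-scalar}
Let $W_1,\ldots,W_d$ be unitary operators on $\cH$, any two of which commute up to a scalar factor. If the group they generate is weakly mixing, then $\{W_1^{\binom n1}\cdots W_d^{\binom nd}x\}$ is null for every $x\in\cH$.
\end{prop}

\begin{proof}
On $\cH\otimes\overline\cH$ the $W_j$ commute, and by Lemma \ref{lem-tensor} they have no common eigenvector there. So their joint spectral measure on $\T^d=\R^d/\Z^d$ has no atoms. By \eqref{eq-square}, for each $y\in\cH$ there is therefore a complex measure $\sigma$ without atoms such that
$$\big|\langle W_1^{\binom n1}\cdots W_d^{\binom nd}x,y\rangle\big|^2=\int_{\T^d}e\Big(\sum_{j=1}^d\omega_j\binom nj\Big)\,d\sigma(\omega).$$
If $\omega$ is outside the countable set $\Q^d/\Z^d$, and $j$ is the largest index with $\omega_j$ irrational, then the coefficient of $n^j$ in the phase is irrational. By Theorem \ref{thm-Weyl} and dominated convergence, the averages of the right side over $|n|\le N$ tend to $0$.
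\end{proof}

\subsection{Proof of Theorem A}\

\medskip

By Theorem \ref{thm-KL}, the eigenvalues of $S\in GL(d,\Z)$ lie in the closed unit disc, so by Kronecker's theorem they are roots of unity. Fix $m\ge1$ with $(S^m-I)^d=0$, and put $\beta=\alpha^m$.

Call $\lambda u_1^{k_1}\cdots u_d^{k_d}$, where $|\lambda|=1$, a {\em monomial} with exponent $k\in\Z^d$. Monomials commute up to scalars, exponents add under multiplication, and $\alpha$ changes the exponent $k$ to $Sk$. Given a monomial $w$ with exponent $k$, define
$$w_0=w,\qquad w_{j+1}=w_j^{-1}\beta(w_j).$$
Then $w_j$ is a monomial with exponent $(S^m-I)^jk$. Hence $w_d$ is a scalar and $w_{d+1}=1$.

\medskip

\noindent{\bf Claim:} {\em There is $q\in\R[n]$ such that $\beta^n(w)=e(q(n))\,w_0w_1^{\binom n1}\cdots w_d^{\binom nd}$ for all $n\in\Z$.}

\begin{proof}[Proof of Claim]
Put $f(n)=w_0w_1^{\binom n1}\cdots w_d^{\binom nd}$, and choose $\eta_j\in\R$ with $w_{j+1}w_j=e(\eta_j)w_jw_{j+1}$. For every $l\in\Z$,
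$$\beta(w_j^l)=(w_jw_{j+1})^l=e\big(\eta_j\tbinom l2\big)\,w_j^lw_{j+1}^l.$$
Take $l=\binom nj$ and multiply over $j=0,\ldots,d$ in order. Since $\binom n{j-1}+\binom nj=\binom{n+1}j$, we get $\beta(f(n))=e(R(n))f(n+1)$ for some $R\in\R[n]$. Let $q$ be the polynomial with $q(0)=0$ and $q(n+1)-q(n)=R(n)$. Then $F(n)=e(q(n))f(n)$ satisfies $F(0)=w$ and $\beta(F(n))=F(n+1)$ for all $n\in\Z$, so $F(n)=\beta^n(w)$.
\end{proof}

By the GNS construction, $\rho=\langle\pi(\cdot)\xi,\xi\rangle$ for a unital representation $\pi$ of $A_\Theta$ on a Hilbert space $\cH$ and some $\xi\in\cH$. With $W_j=\pi(w_j)$, the Claim gives
$$\rho(\beta^nw)=e(q(n))\,\big\langle W_1^{\binom n1}\cdots W_d^{\binom nd}\xi,\,y\big\rangle,\qquad y=W_0^*\xi .$$
Split $\xi$ along $\cH=\cH^c\oplus\cH^{wm}$, formed for the group generated by $W_1,\ldots,W_d$. The first component contributes a sequence in $\cP$, by Lemma \ref{lem-compact}. The second contributes a sequence in $\cZ$, by Proposition \ref{prop-scalar} applied on $\cH^{wm}$. Thus $\{\rho(\beta^nw)\}\in\cP+\cZ$.

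Monomials span a dense subspace of $A_\Theta$, and $|\rho(\beta^nv)|\le\|v\|$. Since $\cP+\cZ$ is closed, $\{\rho(\beta^nv)\}\in\cP+\cZ$ for every $v\in A_\Theta$. Taking $v=\alpha^ru$ for $0\le r<m$, we conclude from Lemma \ref{lem-closed} that $\{\rho(\alpha^nu)\}\in\cP+\cZ$. \qed

\section{Nilpotent case: Proof of Theorem B}\label{sec-B}

\subsection{Polynomial sequences}\

\medskip

We use the following textbook facts \cite{CMZ}. Free nilpotent groups are torsion-free. The quotient of a torsion-free nilpotent group by its center is torsion-free. If $G$ is finitely generated and nilpotent, then so is every subgroup, and the {\em Hirsch length} of $G$ (the number of infinite factors in a subnormal series with cyclic factors) drops by one on dividing by an infinite cyclic normal subgroup.

For $g:\Z\to G$ and $h\in\Z$, put $D_hg(n)=g(n)^{-1}g(n+h)$. The {\em polynomials} of degree $0$ are the constant sequences, and $g$ is a polynomial of degree at most $k$ if every $D_hg$ is one of degree at most $k-1$. This notion is preserved by homomorphisms, and it is unchanged if $G$ is replaced by a subgroup containing $g(\Z)$. Clearly $\gamma^{p(n)}$ is a polynomial when $\gamma\in G$ and $p$ is integral.

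We quote one algebraic result, due to Lazard and Leibman (see \cite{L02}): {\em the polynomials in a nilpotent group form a group under pointwise multiplication.} It has two well known consequences.

\begin{lem}\label{lem-poly}
Let $g$ be a polynomial in a nilpotent group $G$.
\begin{enumerate}
\item We have $g(n)=\gamma_1^{q_1(n)}\cdots\gamma_k^{q_k(n)}$ for some $\gamma_j\in G$ and integral polynomials $q_j$.
\item If $G$ is torsion-free and $g$ takes some value infinitely often, then $g$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the nilpotency class. Let $C$ be the center of $G$. By Newton's formula, every polynomial in $C$ has the form $c_0c_1^{\binom n1}\cdots c_l^{\binom nl}$ with $c_j\in C$.

(1) By induction, $g$ agrees modulo $C$ with a product $f$ of the required form. Apply Newton's formula to $f^{-1}g$.

(2) We may assume that the value is $1$. By induction applied to $G/C$, the values of $g$ lie in $C$. So $g$ is an ordinary polynomial, with coefficients in the vector space $C\otimes\Q\supseteq C$, that has infinitely many zeros. It therefore vanishes.
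\end{proof}

\subsection{Actions without eigenvectors}\

\medskip

The next lemma is the usual van der Corput induction; compare \cite{Ber}.

\begin{lem}\label{lem-vdc}
Let a torsion-free nilpotent group $G$ act on $\cH$ so that no element other than $1$ has an eigenvector. Then $\{g(n)x\}$ is null for every nonconstant polynomial $g$ in $G$ and every $x\in\cH$.
\end{lem}

\begin{proof}
We use induction on the degree of $g$. Suppose first that for some $h\ge1$ the sequence $D_hg$ is a constant $t$, as always happens in degree $1$. Then $g(hn+r)=g(r)t^n$, and $t\ne1$ by Lemma \ref{lem-poly}(2). Since $t$ has no eigenvector, $\{t^nx\}$ is null by Proposition \ref{prop-scalar} with $d=1$. So $\{g(n)x\}$ is null along each residue class modulo $h$, and hence null.

Otherwise every $D_hg$ with $h\ge1$ is nonconstant and of smaller degree. Let $\|x\|=\|y\|=1$ and $x_n=g(n)x$. By induction, $\langle x_{n+h},x_n\rangle=\langle D_hg(n)x,x\rangle$ is in $\cZ$ for each $h\ge1$. Fix $M\ge1$. For each $n$ there are unimodular numbers $c_1,\ldots,c_M$ with
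$$\sum_{i=1}^M|\langle x_{n+i},y\rangle|=\Big\langle\sum_{i=1}^Mc_ix_{n+i},y\Big\rangle\le\Big\|\sum_{i=1}^Mc_ix_{n+i}\Big\|\le\sqrt{M+z_n}\le\sqrt M+z_n,$$
where $z_n=\sum_{i\ne j}|\langle x_{n+i},x_{n+j}\rangle|$ is in $\cZ$. Averaging over $n$ gives
$$\limsup_{N\to\infty}\frac1{2N+1}\sum_{|n|\le N}|\langle x_n,y\rangle|\le\frac1{\sqrt M},$$
and $M$ is arbitrary.
\end{proof}

\subsection{Weakly mixing actions}\

\medskip

The following statement is the one obtained in \cite[Section 7]{HLSY} from \cite{BL} and \cite{L00}. It is also close to Leibman's decomposition theorem for unitary polynomial actions \cite{L02}.

\begin{prop}\label{prop-wm}
Let $G$ be a finitely generated torsion-free nilpotent group, and let $g$ be a polynomial with $g(0)=1$ whose values generate $G$. If $G$ is weakly mixing on $\cH$, then $\{g(n)x\}$ is null for every $x\in\cH$.
\end{prop}

\begin{proof}
We use induction on the Hirsch length. If $G$ is trivial then $\cH=0$, so we may assume that $g$ is nonconstant. The set
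$$\cH_0=\{x\in\cH:\ \{g(n)\gamma x\}\text{ is null for every }\gamma\in G\}$$
is a closed invariant subspace. Suppose $\cH_0\ne\cH$. After replacing $\cH$ by $\cH_0^\perp$, we have $\cH\ne0$ and $\cH_0=0$. We get a contradiction by finding a nonzero vector in $\cH_0$.

By Lemma \ref{lem-vdc}, some element $t\ne1$ of $G$ has an eigenvector $x$. Let $\{1\}=C_0\subseteq C_1\subseteq\cdots$ be the upper central series of $G$, and choose such an element $t\in C_{j+1}$ with $j\ge0$ as small as possible. Then no element of $C_j$ other than $1$ has an eigenvector.

\medskip

\noindent{\bf Case I:} {\em $t$ is central.}

\medskip

Write $t=s^k$, where $k\ge1$ and $s$ belongs to a basis of the free abelian group $C_1$. The group $G/\langle s\rangle$ has smaller Hirsch length, and it is torsion-free because $C_1/\langle s\rangle$ and $G/C_1$ are. The span of $x,sx,\ldots,s^{k-1}x$ is $s$-invariant, so $s$ has an eigenspace $V\ne0$ in $\cH$. As $s$ is central, $V$ is $G$-invariant.

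Now $s$ acts trivially on $V\otimes\overline V$. So $G/\langle s\rangle$ acts on this space, and the action is weakly mixing by Lemma \ref{lem-tensor}. By the induction hypothesis and \eqref{eq-square}, $\{g(n)v\}$ is null for every $v\in V$. Hence $V\subseteq\cH_0$.

\medskip

\noindent{\bf Case II:} {\em $t$ is not central.}

\medskip

We first show that
\begin{equation}\label{eq-support}
\langle\gamma x,x\rangle=0\quad\text{whenever $\gamma\in G$ does not commute with $t$.}
\end{equation}
The polynomial $c(n)=\gamma^{-1}t^{-n}\gamma t^n$ takes values in $C_j$, and $c(1)\ne c(0)$. By Lemma \ref{lem-vdc} applied to $C_j$, the sequence $\{c(n)x\}$ is null. On the other hand $x$ is an eigenvector of $t$, so for all $n$
$$\langle c(n)x,\gamma^{-1}x\rangle=\langle\gamma t^nx,t^nx\rangle=\langle\gamma x,x\rangle .$$
A constant sequence in $\cZ$ is zero, and \eqref{eq-support} follows.

Next let $\gamma,\delta\in G$, and suppose that $\langle g(n)\gamma x,\delta x\rangle\ne0$ for infinitely many $n$. For these $n$ the element $\delta^{-1}g(n)\gamma$ commutes with $t$, by \eqref{eq-support}. With $t'=\gamma t\gamma^{-1}$, this reads
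$$g(n)\,t'g(n)^{-1}=\delta t\delta^{-1}.$$
By Lemma \ref{lem-poly}(2) the left side is constant on $\Z$, so it always equals its value $t'$ at $n=0$. Since the $g(n)$ generate $G$, the element $t'$ is central, and hence so is $t$, contrary to assumption.

Therefore each sequence $\{\langle g(n)\gamma x,\delta x\rangle\}$ has finite support. The vectors $g(n)\gamma x$ are themselves of the form $\delta x$, so $\{g(n)\gamma x\}$ is null for every $\gamma$. Hence $x\in\cH_0$.
\end{proof}

\subsection{Proof of Theorem B}\

\medskip

Let $F$ be the free nilpotent group on generators $a_1,\ldots,a_d$, of class large enough that $a_j\mapsto U_j$ defines an action of $F$ on $\cH$. Put
$$f(n)=a_1^{p_1(n)}\cdots a_d^{p_d(n)},\qquad g(n)=f(n)f(0)^{-1},$$
and let $G$ be the subgroup of $F$ generated by $g(\Z)$. Then $G$ is finitely generated, torsion-free and nilpotent, and $g$ is a polynomial in $G$ with $g(0)=1$. Write $f(0)x=x^c+x^{wm}$ according to the decomposition $\cH=\cH^c\oplus\cH^{wm}$ for $G$. Then
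$$\langle U_1^{p_1(n)}\cdots U_d^{p_d(n)}x,y\rangle=\langle g(n)x^c,y\rangle+\langle g(n)x^{wm},y\rangle .$$
The first term is in $\cP$ by Lemmas \ref{lem-poly}(1) and \ref{lem-compact}. The second is in $\cZ$ by Proposition \ref{prop-wm}. \qed

\end{document}
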